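\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\newcommand{\ud}{\mathrm{d}}

\begin{document}
\title{Exact multiphoton Rabi frequencies and dark resonances\\ in a three-level lambda system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the even-photon resonances between the lower states of a lambda system without the adiabatic and generalized rotating-wave approximations. The $2n$-photon Rabi frequency is shown to be an explicit product of $n-1$ linear factors times a nonvanishing factor, which we bound for every $n$. From six photons on, it differs from the generalized rotating-wave result already in the leading order. The population amplitudes are obtained with an error that does not grow with time, also for shaped pulses. The linear factors give $n-1$ dark resonances, at which the population exchange stops. At any field strength, we show that every degeneracy of quasienergies of equal parity is conical and lies at the mean energy of the dark state, and we label all of them by two integers.
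\end{abstract}

\maketitle

\section{Introduction}

Berent and Parzy\'nski \cite{bp2011}, continuing their weak-depletion theory \cite{bp2009}, gave analytic population amplitudes for a lambda system whose two arms are driven by the same low-frequency field. With the laser frequency as the unit ($\omega_0=1$), the amplitudes obey
\begin{subequations}\label{eq:schr}
\begin{align}
i\dot b_1&=-\Omega f(t)\cos t\;b_2,\\
i\dot b_2&=\omega_{21}b_2-f(t)\cos t\;(\Omega b_1+Mb_3),\\
i\dot b_3&=\omega_{31}b_3-Mf(t)\cos t\;b_2,
\end{align}
\end{subequations}
where $\Omega,M>0$ are the peak one-photon Rabi frequencies and $f$ is the envelope. Their solution rests on two approximations. The first is adiabatic elimination of state 2, and the second is the generalized rotating-wave approximation (GRWA). At the resonance $\omega_{31}\simeq P=2n$, these give Rabi oscillations between states 1 and 3. The frequency is expressed by a Bessel function and, in the stated range of applicability, reduces for $f=1$ to
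\begin{equation}\label{eq:bp}
\Omega^{(P)}_{\rm GRWA}=\frac{\Omega M}{4\omega_{21}(n-1)!}\left(\frac{M^2-\Omega^2}{8\omega_{21}}\right)^{n-1}.
\end{equation}
No error bound was given, and the comparison with numerical integration, made for $P=2$, left visible differences.

General schemes going beyond these approximations have appeared since. Huang \emph{et al.} \cite{huang} and Bruhnke and Dahlstr\"om \cite{bruhnke} construct multiphoton effective Hamiltonians order by order in the field. The latter authors point out that including a pulse envelope at this level remains largely undeveloped. Exact statements are known for the driven \emph{two}-level system, to which Equations~(\ref{eq:schr}) reduce as $\omega_{21}\to\infty$. Kohler and Casado-Pascual \cite{kcp} found a hidden symmetry that permits exact quasienergy crossings at integer detuning, extending coherent destruction of tunneling \cite{cdt}. Kohler and Gu\'ery-Odelin \cite{kgo} studied the Berry phases of these crossings. We know of no corresponding results for the full set (\ref{eq:schr}).

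Here we eliminate the two \emph{lower} states instead of the upper one, which can be done exactly. This leads to three results. The first is the Rabi frequency for every even $P\ge2$, in the exact form (\ref{eq:exact}) and in the explicit form (\ref{eq:main}) with a bounded correction. It shows that Equation~(\ref{eq:bp}) fails for $P\geq6$, however weak the field and however large $\omega_{21}$. The second is a pair of error bounds for the amplitudes, Equations~(\ref{eq:err}) and (\ref{eq:pulse}), valid at all times. The third is the classification, at any field strength, of the points where the Rabi oscillation stops, Equations~(\ref{eq:pin}) and (\ref{eq:class}).

The general tools are standard: the Floquet lattice \cite{shirley}, continued fractions \cite{autler}, Feshbach's projection \cite{feshbach} and the Hermitian effective Hamiltonian of des Cloizeaux \cite{cloizeaux}. The closing of a gap by a broken three-term recurrence, and product formulas for gaps, are known for the Whittaker--Hill equation \cite{magnus,djakov}.

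\section{The problem in terms of a three-term recurrence}

Let $f=1$ and $G^2=\Omega^2+M^2$. Equations~(\ref{eq:schr}) are invariant under $t\to t+\pi$, $b_2\to-b_2$. Their three Floquet solutions can therefore be written as
\begin{align*}
(b_1,b_3)&=e^{-i\varepsilon t}\sum_{m\ \rm even}(\alpha_m,\gamma_m)e^{-imt},\\
b_2&=e^{-i\varepsilon t}\sum_{k\ \rm odd}\beta_ke^{-ikt},
\end{align*}
with the quasienergy $\varepsilon$ defined modulo 2. The coefficients satisfy
\begin{subequations}\label{eq:lat}
\begin{align}
(\varepsilon+m)\alpha_m&=-\tfrac{\Omega}{2}(\beta_{m-1}+\beta_{m+1}),\label{eq:lata}\\
(\varepsilon+m-\omega_{31})\gamma_m&=-\tfrac{M}{2}(\beta_{m-1}+\beta_{m+1}),\label{eq:latc}\\
(\varepsilon+k-\omega_{21})\beta_k&=-\tfrac{\Omega}{2}(\alpha_{k-1}+\alpha_{k+1})\nonumber\\
&\quad-\tfrac{M}{2}(\gamma_{k-1}+\gamma_{k+1}).\label{eq:latb}
\end{align}
\end{subequations}
This is an eigenvalue problem $\mathcal K\varphi=\varepsilon\varphi$ for a real symmetric operator on square-summable sequences.

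We put $\omega_{31}=P+\delta$ and single out the resonant pair $p=(\alpha_0,\gamma_P)$. All other $\alpha_m$ and $\gamma_m$ are taken from Equations~(\ref{eq:lata}) and (\ref{eq:latc}) and inserted into Equation~(\ref{eq:latb}). The result is
\begin{equation}\label{eq:J}
J\beta=\tfrac12(\Omega\alpha_0u_0+M\gamma_Pu_P),
\end{equation}
where $u_m$ has unit entries at $k=m\pm1$ and zeros elsewhere. The symmetric matrix $J$ is tridiagonal on the odd integers:
\begin{gather*}
J_{kk}=w_k-\varepsilon+g_{k-1}+g_{k+1},\qquad J_{k,k\pm2}=g_{k\pm1},\\
w_k=\omega_{21}-k,\qquad
g_m=\frac{\Omega^2/4}{\varepsilon+m}+\frac{M^2/4}{\varepsilon+m-\omega_{31}}.
\end{gather*}
The first term of $g_m$ is omitted for $m=0$ and the second for $m=P$. For all other $m$,
\begin{equation}\label{eq:g}
g_m=\frac{G^2}{4}\,\frac{\varepsilon+m-E_D}{(\varepsilon+m)(\varepsilon+m-\omega_{31})},\quad
E_D=\omega_{31}\frac{\Omega^2}{G^2}.
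\end{equation}
Here $E_D$ is the mean energy of the dark state $(\Omega|3\rangle-M|1\rangle)/G$. At $\varepsilon+m=E_D$, the paths through states 1 and 3 cancel and the recurrence breaks in two.

The two equations not yet used take the form $h(\varepsilon)p=\varepsilon p$, with the symmetric $2\times2$ matrix
\begin{subequations}\label{eq:h}
\begin{align}
h_{11}&=-\tfrac14\Omega^2\,u_0\cdot J^{-1}u_0,\\
h_{33}&=\delta-\tfrac14M^2\,u_P\cdot J^{-1}u_P,\\
h_{13}&=-\tfrac14\Omega M\,u_0\cdot J^{-1}u_P\equiv-\Omega^{(P)}(\varepsilon).
\end{align}
\end{subequations}
We write $\chi(\varepsilon)p$ for the collection of all eliminated amplitudes, so that $\varphi=p+\chi p$. Since $h-\varepsilon$ is a Schur complement of $\mathcal K-\varepsilon$, differentiation gives
\begin{equation}\label{eq:hprime}
h'(\varepsilon)=-\chi^{T}\chi.
\end{equation}

Let $1/L_k$ and $1/R_k$ be the $(k,k)$ elements of the inverses of $J$ restricted to indices $\le k$ and $\ge k$, respectively. They are the continued fractions
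\[
L_k=J_{kk}-\frac{g_{k-1}^2}{L_{k-2}},\qquad R_k=J_{kk}-\frac{g_{k+1}^2}{R_{k+2}}.
\]
With $\tilde R_1=R_1-g_0^2/L_{-1}$, we have $(J^{-1})_{11}=1/\tilde R_1$. For $k\geq1$, moreover,
\begin{align*}
(J^{-1})_{1,k+2}&=-(g_{k+1}/R_{k+2})\,(J^{-1})_{1k},\\
(J^{-1})_{-1,k}&=-(g_0/L_{-1})\,(J^{-1})_{1k}.
\end{align*}
Adding the four elements contained in $u_0\cdot J^{-1}u_P$, we obtain
\begin{align}\label{eq:exact}
\Omega^{(P)}(\varepsilon)={}&\frac{\Omega M}{4\tilde R_1}\Big(1-\frac{g_0}{L_{-1}}\Big)\Big(1-\frac{g_P}{R_{P+1}}\Big)\nonumber\\
&\times\prod_{j=1}^{n-1}\frac{-g_{2j}}{R_{2j+1}}.
\end{align}
For nonreal $\varepsilon$, the imaginary part of $J$ is definite and all these inverses exist. Equation~(\ref{eq:exact}) thus holds at any field strength as an identity between meromorphic functions.

\section{Solution of the recurrence near resonance}\label{sec:bounds}

To make Equation~(\ref{eq:exact}) explicit, we introduce
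\[
\ell=\omega_{21}-P-1,\qquad s=\frac{G^2}{\ell},\qquad d=\min_{k\ \rm odd}|w_k|\le1,
\]
and assume
\begin{equation}\label{eq:cond}
\ell\ge4,\qquad s\le d/10,\qquad|\delta|\le d/10.
\end{equation}
The parameter $s$ measures the Stark shifts, so $G$ itself may exceed the laser frequency when $\ell$ is large. The number $d$ measures the distance from odd-photon resonance with state 2. The case of small $d$ is dealt with in Section~\ref{sec:amp}. Throughout this section, $\varepsilon$ is any complex number with $|\varepsilon|\le d/5$.

For odd $k$, the numbers $|k-P|\ge1$ and $|w_k|\ge d$ add up to at least $\ell+1$. Considering $|w_k|\ge1$ and $|w_k|<1$ separately, we see that their product is at least $d\ell$. The same holds for $|k||w_k|$. The denominators retained in $g_m$ have moduli at least $0.85|m|$ and $0.85|m-P|$. For nonzero $m=k\pm1$ we have $|m|\ge\frac23|k|$, and similarly for $m-P$. Hence
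\begin{equation}\label{eq:gb}
|g_{k\pm1}|\le\frac12\left(\frac{\Omega^2}{|k|}+\frac{M^2}{|k-P|}\right)\le\frac{|w_k|}{20}.
\end{equation}
Write $J=W+F$ with $W=\mathrm{diag}(w_k)$. All absolute row and column sums of $W^{-1}F$ are at most $\frac15+\frac4{20}=\frac25$. Consequently, $J^{-1}=(1+W^{-1}F)^{-1}W^{-1}$ exists, and the first factor has norm at most $5/3$ on summable sequences. The same applies to the restrictions of $J$, so that
\begin{equation}\label{eq:LR}
|L_k|,\ |R_k|\ge\tfrac35|w_k|.
\end{equation}

The source in Equation~(\ref{eq:J}) is confined to $k=\pm1,P\pm1$, where $w_k\ge\ell$, and its entries are at most $G|p|/2$. It follows that $\sum_k|\beta_k|\le5G|p|/(3\ell)$. Equations~(\ref{eq:h}) then give
\begin{gather}
\|h-\mathrm{diag}(0,\delta)\|\le\tfrac56s,\nonumber\\
|h_{11}|+|h_{33}-\delta|\le\tfrac56s,\label{eq:hb}
\end{gather}
and in particular $\|h\|\le11d/60$.

Let $\|\varphi\|_1$ be the sum, over harmonics, of the Euclidean norms of the Fourier coefficients. This norm bounds the corresponding wavefunction at every instant. The denominators of the eliminated $\alpha_m,\gamma_m$ are at least $1.7$ in modulus, so these amplitudes contribute at most $(G/1.7)\sum|\beta_k|\le s|p|$. Thus
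\begin{equation}\label{eq:eta}
\|\chi p\|_1\le\eta|p|,\qquad\|h'\|\le\eta^2,\qquad\eta=\frac{5G}{3\ell}+s.
\end{equation}
Conditions (\ref{eq:cond}) imply $\eta^2\le1.4s$ and $\eta<0.37$.

We now replace $\tilde R_1$ by $w_1$, each $R_{2j+1}$ by $w_{2j+1}$, the two brackets of Equation~(\ref{eq:exact}) by 1, and the denominator of $g_{2j}$ by $-4j(n-j)$. The numerators in Equation~(\ref{eq:g}) are kept exactly. With $H_n=\sum_{j=1}^n1/j$, the relative changes are bounded as follows.

(i) By Equations~(\ref{eq:gb}) and (\ref{eq:LR}), $|g_{k+1}/R_{k+2}|$ and $|g_{k-1}/L_{k-2}|$ are at most $1/12$. So $R_k$ (and $\tilde R_1$ for $k=1$) differs from $w_k$ by at most
\[
|\varepsilon|+\tfrac{13}{12}\big(\Omega^2/|k|+M^2/|k-P|\big).
\]
For $1\le k<P$ we have $w_k=\ell+1+P-k$. The relative changes therefore add up to at most $(|\varepsilon|+\frac{13}{12}s)H_n$.

(ii) Each bracket differs from 1 by at most $\frac56s$.

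(iii) The two factors in the denominator of $g_{2j}$ change by the relative amounts $|\varepsilon|/2j$ and at most $(|\varepsilon|+|\delta|)/2(n-j)$. These add up to at most $(|\varepsilon|+|\delta|/2)H_n$.

No single relative change $z$ exceeds $0.15$ in modulus, so $|\ln(1+z)|\le1.2|z|$. Summing the logarithms gives our first result,
\begin{subequations}\label{eq:main}
\begin{gather}
\Omega^{(P)}(\varepsilon)=e^{\Theta}\,\frac{\Omega M}{4}\,
\frac{(G^2/8)^{n-1}\prod_{j=1}^{n-1}(j-x)}{[(n-1)!]^2\prod_{j=1}^{n}(\omega_{21}-2j+1)},\\
x=\frac{E_D-\varepsilon}{2},\qquad|\Theta|\le(3|\varepsilon|+|\delta|+4s)H_n.
\end{gather}
\end{subequations}
The correction is a nonvanishing \emph{factor}, so the zeros at $x=1,\dots,n-1$ are exact. The bound on $\Theta$ grows only logarithmically with the number of photons. We denote by $\Omega_0^{(P)}$ the leading form of Equation~(\ref{eq:main}), obtained by putting $\Theta=0$ and $x=n\Omega^2/G^2$.

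\section{Population amplitudes}\label{sec:amp}

On the real interval $|\varepsilon|\le d/5$, the eigenvalues $\mu_+\geq\mu_-$ of $h(\varepsilon)$ are nonincreasing, have Lipschitz constant $\eta^2$ and satisfy $|\mu_\pm|<d/5$. This follows from Equations~(\ref{eq:hprime}), (\ref{eq:hb}) and (\ref{eq:eta}). Each of the equations
\[
\varepsilon_\pm=\mu_\pm(\varepsilon_\pm),\qquad2\varepsilon_*=\mathrm{tr}\,h(\varepsilon_*)
\]
therefore has exactly one root there. The $\varepsilon_\pm$ are the exact quasienergies of the resonant pair. Since $|\varepsilon_*|\le|\delta|/2+5s/12$, we have $|\Theta|\le6(|\delta|+s)H_n$ at $\varepsilon_*$. We define
\begin{gather*}
\Omega_*=\Omega^{(P)}(\varepsilon_*),\qquad\delta_*=h_{33}(\varepsilon_*)-h_{11}(\varepsilon_*),\\
\Lambda_0=\sqrt{\Omega_*^2+\delta_*^2/4},\qquad\Lambda=(\varepsilon_+-\varepsilon_-)/2.
\end{gather*}
Then $\mu_\pm(\varepsilon_*)=\varepsilon_*\pm\Lambda_0$. By monotonicity and the Lipschitz bound, both $|\varepsilon_\pm-\varepsilon_*|$ lie between $\Lambda_0/(1+\eta^2)$ and $\Lambda_0$. Hence
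\begin{equation}\label{eq:gap}
\frac{\Lambda_0}{1+\eta^2}\le\Lambda\le\Lambda_0.
\end{equation}
This is a relative bound, and it holds however small the splitting is.

Let $p_\pm$ be real unit vectors with $h(\varepsilon_\pm)p_\pm=\varepsilon_\pm p_\pm$, and let $q_\pm$ be the orthonormal eigenvectors of $h(\varepsilon_*)$. If $\Lambda_0=0$, we take $p_\pm=q_\pm$. Otherwise we project the identity
\[
[h(\varepsilon_*)-\varepsilon_+]p_+=[h(\varepsilon_*)-h(\varepsilon_+)]p_+
\]
on $q_-$ and obtain
\[
(\Lambda_0+\varepsilon_+-\varepsilon_*)|q_-\cdot p_+|\le\eta^2(\varepsilon_+-\varepsilon_*).
\]
Thus $|q_-\cdot p_+|\le\eta^2/2$, and likewise with the signs exchanged. With a suitable choice of signs, $|p_\pm-q_\pm|\le\eta^2$.

The exact Floquet solution built on $p_\pm$ therefore stays within $\eta+\eta^2$ of $e^{-i\varepsilon_\pm t}(q_{\pm,1},0,q_{\pm,3}e^{-iPt})$. We expand the initial state $|1\rangle$ in $q_\pm$ and form the same combination of the two Floquet solutions. At all times it is within $\sqrt2(\eta+\eta^2)$ of
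\begin{subequations}\label{eq:amp}
\begin{align}
\hat b_1&=e^{-i\bar\varepsilon t}\Big(\cos\Lambda t+\frac{i\delta_*}{2\Lambda_0}\sin\Lambda t\Big),\qquad\hat b_2=0,\\
\hat b_3&=i\,e^{-i(\bar\varepsilon+P)t}\,\frac{\Omega_*}{\Lambda_0}\sin\Lambda t,
\end{align}
\end{subequations}
where $\bar\varepsilon=(\varepsilon_++\varepsilon_-)/2$. The sine terms are absent if $\Lambda_0=0$. By unitarity, the distance between this combination and the true solution keeps its initial value, which is again at most $\sqrt2(\eta+\eta^2)$. Since $\eta<0.37$,
\begin{equation}\label{eq:err}
\|b(t)-\hat b(t)\|\le4\eta\qquad\text{for all }t\ge0.
\end{equation}

The numerical examples with $\omega_{21}=13$ and $19$ in \cite{bp2011} have $d=0$. To cover such cases, we cut the lattice at the largest even integer $P+2N$ not exceeding $\omega_{21}$. All retained $w_k$ are then at least 1, and everything above holds for the cut lattice with $d=1$. Its eigenvectors violate Equations~(\ref{eq:lat}) at a single site, by the amount $g_{P+2N}\beta_{P+2N-1}$. For $1\le i\le N$ we have $|g_{P+2i}|\le0.15G^2/i$. For $i<N$ we also have $w_{P+2i+1}\ge N-i$, and so
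\[
\left|\frac{\beta_{P+2i+1}}{\beta_{P+2i-1}}\right|=\left|\frac{g_{P+2i}}{R_{P+2i+1}}\right|\le\frac{G^2}{4i(N-i)}.
\]
The violation is thus at most $\eta\rho$, where
\begin{equation}\label{eq:rho}
\rho=\frac{(G^2/4)^N}{N!\,(N-1)!}.
\end{equation}
By Duhamel's formula, Equation~(\ref{eq:err}) then holds with $\sqrt2\,\eta\rho t$ added to its right-hand side, whether or not state 2 is resonant.

We return to the full lattice and admit a continuous, piecewise smooth envelope with $|f|\le1$. We assume Conditions (\ref{eq:cond}) with $s/d$ below a sufficiently small absolute constant. In the next four paragraphs, the constants implied by $O(\cdot)$ are absolute unless stated otherwise. The estimates of Section~\ref{sec:bounds} used only moduli. They therefore hold after $(\Omega,M)\to f(\Omega,M)$ for complex $|f|\le2$, with $s$ and $\eta$ at most quadrupled.

On the circle $|\varepsilon|=d/5$ we have $\|(\varepsilon-h)^{-1}\|\le60/d$. We integrate over this circle to define
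\begin{gather*}
Y=\oint\frac{\ud\varepsilon}{2\pi i}\,(1+\chi)(\varepsilon-h)^{-1},\\
Z_r=\oint\frac{\ud\varepsilon}{2\pi i}\,\varepsilon^r(\varepsilon-h)^{-1}\qquad(r=0,1).
\end{gather*}
Equation~(\ref{eq:eta}) gives $\|Y-Z_0\|_1=O(\eta)$. Comparing $h(\varepsilon)$ with $h(0)$ under the integral gives $Z_0=1+O(\eta^2)$. Hence $T=YZ_0^{-1/2}$ is analytic in $|f|<2$, with $\|T-1\|_1=O(\eta)$. Cauchy's estimate yields $\|\partial_fT\|_1=O(\eta)$ for $|f|\le1$.

For real $f$, $Y$ is the spectral projector of $\mathcal K$ onto $\varepsilon_\pm$, applied to the two resonant sites. Then $Z_0=Y^\dagger Y$ and $Z_1=Y^\dagger\mathcal KY$, so that
\[
\mathcal KT=Th^{\rm eff},\qquad h^{\rm eff}(f)=Z_0^{-1/2}Z_1Z_0^{-1/2}.
\]
The matrix $h^{\rm eff}$ is real and symmetric, and its eigenvalues are exactly $\varepsilon_\pm(f)$. Let $y=(y_1,y_3)$ solve $i\dot y=h^{\rm eff}(f(t))y$ with $y(0)=(1,0)$. The function $\sum_ke^{-ikt}(Ty)_k$ satisfies Equations~(\ref{eq:schr}) up to the term $i\dot f\sum_ke^{-ikt}(\partial_fT\,y)_k$, whose norm is $O(\eta|\dot f|)$. By Duhamel's formula,
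\begin{equation}\label{eq:pulse}
\big\|b(t)-(y_1,0,y_3e^{-iPt})\big\|\le C\eta\Big(1+\int_0^t|\dot f|\,\ud t'\Big)
\end{equation}
with an absolute constant $C$. For a single-humped pulse the integral is at most 2, whatever the duration.

The coupling in $h^{\rm eff}$ is again given by Equation~(\ref{eq:main}). To see this, let $\bar\Omega$ be the maximum of $|h_{13}|$ on the circle and let $\zeta=(|\delta|+s)/d$. On the circle, $1/\det(\varepsilon-h)=\varepsilon^{-2}[1+O(\zeta)]$. It follows that $(Z_0)_{13}=O(\bar\Omega/d)$ and $(Z_1)_{13}=h_{13}(0)+O(\zeta\bar\Omega)$. The element $(Z_0^{-1/2})_{13}$ is also $O(\bar\Omega/d)$, while $\|Z_1\|=O(\zeta d)$. Multiplying out gives $h^{\rm eff}_{13}=h_{13}(0)+O(\zeta\bar\Omega)$. At fixed $P$ and $\omega_{21}$, with $\delta=O(G^2)$, this means
\[
h_{13}^{\rm eff}=-f^P\,\Omega_0^{(P)}+O(G^{P+2}).
\]
Finally, $|y_3|\le\int|h^{\rm eff}_{13}|\,\ud t$. A monotonic ramp of duration $t_r$ with $G^Pt_r\ll1$ therefore prepares the initial state of Equations~(\ref{eq:amp}), up to a phase and a small error.

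\section{Dark resonances at arbitrary field strength}

By Equations~(\ref{eq:main}) and (\ref{eq:gap}), $\Lambda$ vanishes exactly when $\delta_*=0$ and $x_*\equiv(E_D-\varepsilon_*)/2$ equals one of the integers $l=1,\dots,n-1$. We call such a point a dark resonance. There the dressed states are in exact resonance, yet $|b_3(t)|\le4\eta$ for all times.

All $n-1$ dark resonances exist for any $G$ and $\omega_{21}$ allowed by Conditions (\ref{eq:cond}). Indeed, consider the rectangle $|\delta|\le d/10$, $0\le\Omega^2/G^2\le1$. By Equation~(\ref{eq:hb}), $\delta_*$ has opposite signs on the sides $\delta=\pm d/10$. On the other two sides, $x_*\le0.1$ and $x_*\ge n-0.15$, respectively. The Poincar\'e--Miranda theorem \cite{kulpa} says that two continuous functions which change sign in this way across a rectangle have a common zero. We apply it to $\delta_*$ and $x_*-l$. At the zero, $|\delta|$ and $|\varepsilon_*|$ are at most $5s/6$, so
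\begin{equation}\label{eq:loc}
\big|n\,\Omega^2/G^2-l\big|\le s.
\end{equation}

We now drop Conditions (\ref{eq:cond}) entirely and look for all multiple eigenvalues of $\mathcal K$, assuming only $\Omega,M,\omega_{31}>0$. These are the degeneracies within one class of generalized parity. Crossings between opposite classes involve uncoupled states and are not resonances. We introduce the bright and dark amplitudes
\[
B_m=\frac{\Omega\alpha_m+M\gamma_m}{G},\qquad D_m=\frac{\Omega\gamma_m-M\alpha_m}{G},
\]
together with $\lambda=\varepsilon-E_D$ and the parameters
\[
a=\omega_{31}\frac{M^2-\Omega^2}{G^2},\quad\kappa=\omega_{31}\frac{\Omega M}{G^2},\quad e_2=\omega_{21}-E_D.
\]
Any real $a$ and $e_2$ and any $\kappa,G>0$ correspond to exactly one lambda system, with $\omega_{31}=\sqrt{a^2+4\kappa^2}$. Equations~(\ref{eq:lat}) become
\begin{subequations}\label{eq:bd}
\begin{align}
(\lambda+m)D_m&=\kappa B_m,\label{eq:bdD}\\
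(\lambda+m-a)B_m&=\kappa D_m-\tfrac G2(\beta_{m-1}+\beta_{m+1}),\label{eq:bdB}\\
(\lambda+k-e_2)\beta_k&=-\tfrac G2(B_{k-1}+B_{k+1}).\label{eq:bdb}
\end{align}
\end{subequations}

Suppose that $\lambda$ is not an even integer. Then every $D_m$ can be eliminated, which leaves a three-term recurrence with the constant nonzero coupling $G/2$. The Wronskian of two square-summable solutions is constant and tends to zero, so the solutions are proportional. A degeneracy therefore requires
\begin{equation}\label{eq:pin}
\varepsilon=\omega_{31}\frac{\Omega^2}{\Omega^2+M^2}\pmod2
\end{equation}
at every field strength and every $\omega_{21}$.

After shifting the lattice, we may put $\lambda=0$. Equation~(\ref{eq:bdD}) gives $B_0=0$, and Equation~(\ref{eq:bdB}) at $m=0$ only fixes
\[
D_0=G(\beta_{-1}+\beta_1)/2\kappa.
\]
The half-lattices of positive and negative indices decouple, in the manner of a Fano antiresonance. On each of them, a solution is determined by its value $\beta_1$ or $\beta_{-1}$. So the multiplicity is at most two, and it equals two precisely when both half-lattices carry a square-summable solution.

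On the positive half we eliminate $D_m$ and $\beta_k$ and put $B_m=\sqrt m\,v_m$. The condition becomes $A(a,e_2)v=\kappa^2v$, where, for $m=2,4,\dots$,
\begin{align}\label{eq:A}
(Av)_m={}&m(m-a)v_m+\frac{G^2\sqrt m}{4}\nonumber\\
&\times\left(\frac{B_{m-2}+B_m}{e_2-m+1}+\frac{B_m+B_{m+2}}{e_2-m-1}\right).
\end{align}
The two problems are equivalent, because square-summable solutions of either decay faster than any power. The negative half gives $A(-a,-e_2)$ in the same way. If $e_2$ is a positive odd integer, Equation~(\ref{eq:bdb}) at $k=e_2$ is the constraint $B_{k-1}+B_{k+1}=0$, with $\beta_k$ as its Lagrange multiplier. We then omit the singular term and compress $A$ to that constraint.

The $G^2$ term of Equation~(\ref{eq:A}) is a bounded symmetric operator. Hence $A$ has a discrete spectrum $\nu_1<\nu_2<\cdots$, which is simple by the uniqueness just noted. The Hellmann--Feynman formula gives
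\[
\partial_a\nu_j=-\sum_m m\,v_m^2\le-2
\]
for the normalized eigenvector. A degeneracy occurs if and only if, for some $j,l\geq1$,
\begin{equation}\label{eq:class}
\kappa^2=\nu_j(a,e_2)=\nu_l(-a,-e_2).
\end{equation}
The difference of the last two expressions decreases in $a$ with slope at most $-4$. It therefore has exactly one zero. This is the monotonicity argument familiar from two-parameter eigenvalue problems \cite{atkinson}.

Thus, \emph{for every $G>0$, every $e_2$ and every pair of positive integers $(j,l)$, Equation~(\ref{eq:class}) has exactly one solution $(a_{jl},\kappa^2_{jl})$. The degeneracies are precisely the solutions with $\kappa_{jl}^2>0$}, and different pairs give different points. By the implicit function theorem, each solution depends analytically on $G>0$.

Each of these degeneracies is conical in the $(a,\kappa)$ plane. To see this, we take as a basis the solutions belonging to the two half-lattices. They overlap only at $D_0$, and their scalar product $G^2\beta_1\beta_{-1}/4\kappa^2$ is nonzero. Since $B_0=0$, the perturbation $(\Delta a,\Delta\kappa)$ has a diagonal matrix in this basis. Its entries are
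\[
\Delta a\sum B_m^2+2\kappa\,\Delta\kappa\sum B_m^2/m,
\]
summed over $m>0$ and over $m<0$, respectively. The first-order splitting vanishes only if this matrix is a multiple of the Gram matrix. The off-diagonal element forces the multiple to be zero. The first sum is positive in both entries, whereas the second has opposite signs in them, so $\Delta a=\Delta\kappa=0$. The splitting is therefore linear in every direction.

At a degeneracy, the whole spectrum of the one-period propagator $U$ is known. Two eigenvalues follow from Equation~(\ref{eq:pin}) and the third from $\det U=e^{-2\pi i(\omega_{21}+\omega_{31})}$. With a unit vector $z$,
\[
U=e^{-2\pi iE_D}\big[1+(e^{-2\pi i(a+e_2)}-1)|z\rangle\langle z|\big].
\]
Every state orthogonal to $z$ thus returns exactly, up to a phase, after each optical cycle.

To identify the labels, let $G\to0$ at a fixed $e_2$ that is not an odd integer. At $G=0$ the eigenvalues of $A$ are $m(m-a)$, and the positive ones are simple and ordered by $m$. Equation~(\ref{eq:class}) is then solved by $a=2(j-l)$ and $\kappa^2=4jl$. This means $\omega_{31}=2n$ with $n=j+l$, and $\Omega^2/M^2=l/j$, which is the dark resonance (\ref{eq:loc}). The diagonal of Equation~(\ref{eq:A}) gives the next order,
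\begin{align*}
\nu_j(a,e_2)&=2j(2j-a+S_3)+O(G^4),\\
\nu_l(-a,-e_2)&=2l(2l+a-S_1)+O(G^4).
\end{align*}
Here $S_i=G^2\omega_{2i}/[2(\omega_{2i}^2-1)]$ and $\omega_{23}=\omega_{21}-\omega_{31}$. Up to terms of order $G^4$, the dark resonance $(j,l)$ lies at
\begin{subequations}\label{eq:dark}
\begin{align}
a&=2(j-l)+(jS_3+lS_1)/n,\label{eq:darka}\\
\omega_{31}&=2n+(jS_3-lS_1)/n,\\
\frac{\Omega^2}{G^2}&=\frac ln-\frac{jl(S_1+S_3)}{2n^3}.
\end{align}
\end{subequations}
For $\omega_{21}\to\infty$, both $S_i$ approach the Stark shift of the bright state. Equation~(\ref{eq:darka}) then becomes the integer-detuning condition of \cite{kcp} for a modulation at twice the laser frequency. At finite $\omega_{21}$, the shift depends on the labels, and there is no such common condition. Equation~(\ref{eq:pin}), however, remains exact.

\section{Results}

For the lowest resonances, Equation~(\ref{eq:main}) gives
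\begin{align*}
\Omega_0^{(2)}&=\frac{\Omega M}{4(\omega_{21}-1)},\\
\Omega_0^{(4)}&=\frac{\Omega M(M^2-\Omega^2)}{32(\omega_{21}-1)(\omega_{21}-3)},\\
\Omega_0^{(6)}&=\frac{\Omega M(M^2-2\Omega^2)(2M^2-\Omega^2)}{1024(\omega_{21}-1)(\omega_{21}-3)(\omega_{21}-5)}.
\end{align*}
The first two tend to Equation~(\ref{eq:bp}) for large $\omega_{21}$, but the third does not. In general, with $x=n\Omega^2/G^2$, the GRWA has $(1-2x/n)^{n-1}$ where the correct factor is $\prod_{j=1}^{n-1}(1-x/j)$. For $n\ge3$, it merges $n-1$ distinct zeros into one.

The missing term for $P=6$ is $-(\Omega M/4\omega_{21})^3/16$. It describes three successive Raman steps, $1\to3\to1\to3$, and has the form of Shirley's three-quantum coupling \cite{shirley}. Such terms arise from the oscillating couplings discarded in the GRWA, and they are of the same order as the term retained.

The consequences are large. For $\Omega=M$, the GRWA forbids every resonance with $P\ge4$, whereas $\Omega_0^{(P)}\ne0$ for $P=6,10,14,\dots$. For $M^2=2\Omega^2$, it predicts six-photon oscillations where in fact there is a dark resonance. For the ratio $\Omega/M=8/7$ used in \cite{bp2011}, the correct $\Omega_0^{(6)}$ is about $-6$ times Equation~(\ref{eq:bp}), even as $\omega_{21}\to\infty$.

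For $P=2$, the leading correction is the factor $\omega_{21}/(\omega_{21}-1)$. It amounts to $8.3\%$, $5.6\%$ and $2.0\%$ for the values $\omega_{21}=13$, $19$ and $50$ of \cite{bp2011}. This is consistent with the decrease of the discrepancy reported there.

The first example of \cite{bp2011} has $\omega_{21}=13$, $\omega_{31}=1.99445$, $\Omega=0.5$ and $M=0.3$. It satisfies our conditions on the cut lattice, with $s=0.034$, $\eta\approx0.13$ and $\rho\approx1.5\times10^{-9}$. Evaluating Equation~(\ref{eq:exact}) by hand at $\varepsilon_*\approx-0.0097$ gives $e^\Theta\approx0.995$ and $\Omega_*\approx3.11\times10^{-3}$. The GRWA value is $2.88\times10^{-3}$. The amplitude bound $4\eta$ is loose at this field, but Equation~(\ref{eq:gap}) fixes the frequency to within $2\%$.

The induced dipole is proportional to $\mathrm{Re}[b_2^*(\Omega b_1+Mb_3)]$. At constant field amplitude, the two resonant Floquet states therefore scatter light only at the odd harmonics $k$ and at $k\pm2\Lambda$. Each such triplet collapses to one line at a dark resonance. Any other line involves the third Floquet state.

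This suggests the origin of the weak structure near $\omega_{21}$ left unexplained in \cite{bp2011}. What follows is a lowest-order estimate, not a bound. To first order in the field,
\[
b_2=i\Omega e^{-i\omega_{21}t}\int_0^tf(t')\cos t'\,e^{i\omega_{21}t'}\ud t'.
\]
Two integrations by parts show a free oscillation of amplitude about $\Omega\dot f(0)/\omega_{21}^2$, next to the forced one of amplitude $\Omega/\omega_{21}$. The sine ramp of \cite{bp2011} has $\dot f(0)=1/16$, so the relative intensity is about $(16\cdot13)^{-2}\approx2\times10^{-5}$. This agrees with the five orders of magnitude reported there. For the smooth pulse of that paper $\dot f(0)=0$, and no such structure was seen.

\section{Summary}

Eliminating the lower states of a driven lambda system reduces it exactly to a scalar three-term recurrence. From it we obtained the Rabi frequency of every even-photon resonance as a product, which corrects the GRWA formula in the leading order for six or more photons. The two-state amplitudes were given with errors that do not grow with time, both at constant intensity and for pulses. The zeros of the product are dark resonances. At any field strength, all degeneracies of equal parity were shown to be double, conical, pinned at the mean energy of the dark state and labeled by two integers.

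The exact formula (\ref{eq:exact}) and this classification need no smallness assumption. The error bounds require the Stark shifts to be small compared with the laser frequency, and their constants are not optimized. Damping and the degenerate case $P=0$ were not considered.

\begin{thebibliography}{99}
\bibitem{bp2011} M. Berent and R. Parzy\'nski, J. Phys. B \textbf{44}, 105502 (2011); arXiv:1208.4082.
\bibitem{bp2009} M. Berent and R. Parzy\'nski, Phys. Rev. A \textbf{80}, 033834 (2009).
\bibitem{huang} L. Huang, J. Luneau, J. Schirk, F. Wallner, C. M. F. Schneider, S. Filipp, K. Liegener and P. Rabl, arXiv:2509.16074 (2025).
\bibitem{bruhnke} J. N. Bruhnke and J. M. Dahlstr\"om, arXiv:2606.04835 (2026).
\bibitem{kcp} S. Kohler and J. Casado-Pascual, arXiv:2601.05783 (2026).
\bibitem{cdt} F. Grossmann, T. Dittrich, P. Jung and P. H\"anggi, Phys. Rev. Lett. \textbf{67}, 516 (1991).
\bibitem{kgo} S. Kohler and D. Gu\'ery-Odelin, arXiv:2609.00975 (2026).
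\bibitem{shirley} J. H. Shirley, Phys. Rev. \textbf{138}, B979 (1965).
\bibitem{autler} S. H. Autler and C. H. Townes, Phys. Rev. \textbf{100}, 703 (1955).
\bibitem{feshbach} H. Feshbach, Ann. Phys. (N.Y.) \textbf{19}, 287 (1962).
\bibitem{cloizeaux} J. des Cloizeaux, Nucl. Phys. \textbf{20}, 321 (1960).
\bibitem{magnus} W. Magnus and S. Winkler, \emph{Hill's Equation} (Interscience, New York, 1966).
\bibitem{djakov} P. Djakov and B. Mityagin, C. R. Acad. Sci. Paris, Ser. I \textbf{339}, 351 (2004).
\bibitem{kulpa} W. Kulpa, Amer. Math. Monthly \textbf{104}, 545 (1997).
\bibitem{atkinson} F. V. Atkinson, \emph{Multiparameter Eigenvalue Problems} (Academic Press, New York, 1972).
\end{thebibliography}

\end{document}
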